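\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\mh}{\mathcal H}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
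\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Non-uniqueness for MHD: the exact range of exponents]{Non-uniqueness of the magnetic field in 3D magnetohydrodynamics: the exact range of viscosity and resistivity exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study square-integrable weak solutions to the 3D MHD equations with viscosity $(-\Delta)^{\al_1}$ and resistivity $(-\Delta)^{\al_2}$. We determine all pairs of positive exponents for which a magnetic field can arise from zero data. They form the open square $(0,5/2)^2$ together with the single corner $(5/2,5/2)$. For these pairs, weak solutions with compact temporal support approximate arbitrary smooth velocity and magnetic fields, along with their magnetic helicity. In the open square the magnetic energy of these solutions is bounded in time. For every other pair, including the two edges that meet at the corner, a magnetic field that vanishes initially vanishes forever. The approximation property was known for $\al_1,\al_2<5/4$ and for $\al_1=\al_2<3/2$.
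\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
We consider the magnetohydrodynamic (MHD) equations on $\T^3=(\R/2\pi\Z)^3$,
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_tu+L_1u+\P\div(u\otimes u-B\otimes B)=0,\\
&\partial_tB+L_2B=\curl(u\times B),\qquad \div u=\div B=0.
\end{aligned}\right.
\end{equation}
Here $L_i=\nu_i(-\Delta)^{\al_i}$ with $\nu_i,\al_i>0$, and $\P$ projects onto divergence-free, mean-free fields. The second equation is the induction equation. The magnetic helicity is $\mh_{B,B}=\int_{\T^3}\curl^{-1}B\cdot B\,dx$.

Weak solutions to the Navier--Stokes equations (NSE) are not unique, by the work of Buckmaster and Vicol \cite{BV}. Luo and Titi \cite{LT} extended this to all viscosity exponents below the Lions exponent $5/4$. Building on the temporal intermittency of Cheskidov and Luo \cite{CL}, Li, Qu, Zeng and Zhang \cite{LQZZ} reached all exponents below $2$. Cheskidov and Hou \cite{CH} treat arbitrarily large exponents, for solutions that need not be square integrable.

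Setting $B=0$ turns such results into statements about \eqref{MHD}, but gives no information on the induction equation. The first weak solutions of ideal MHD with non-constant magnetic helicity are due to Beekie, Buckmaster and Vicol \cite{BBV}. For $\al_1,\al_2<5/4$, Li, Zeng and Zhang \cite[Theorem 1.2]{LZZ1} proved that any smooth pair $(\wt u,\wt B)$ can be approximated by weak solutions to \eqref{MHD}, with control of the temporal support and of the magnetic helicity. In \cite{LZZ2} they obtained approximation for $\al_1=\al_2\in[1,3/2)$. We know of no such result for larger exponents. For the classical exponents, see also the finite energy solutions of Miao and Ye \cite{MY} and the instantaneous blow-up of Dai \cite{Dai}. Convex integration for the induction equation alone is studied in \cite{DFLM}.

The purpose of this paper is to find the exact set of pairs $(\al_1,\al_2)$ for which the approximation property holds.

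\medskip
\noindent{\bf Notations.} $\HH$ is the space of divergence-free, mean-free fields in $L^2(\T^3)$. We write $\|\cdot\|_2$ and $\la\cdot,\cdot\ra$ for the spatial $L^2$ norm and pairing, and $\fint$ for an average. For $v\in\HH$, the symmetric matrix $\mathcal Rv=(\nabla+\nabla^\top)\Delta^{-1}v$ satisfies $\div\mathcal Rv=v$. Constants may always depend on $\al_i$ and $\nu_i$. We shall use
\begin{equation}\label{hel}
|\mh_{B,B}-\mh_{B',B'}|\le\|B-B'\|_{\dot H^{-1}}\|B+B'\|_2 .
\end{equation}

\subsection{Formulation of main results}
We work in the class of weak solutions used in \cite{LZZ1,LZZ2}.

\begin{definition}
A weak solution on an interval $I$ is a pair $u,B\in L^2(I;\HH)$ that satisfies \eqref{MHD} in the sense of distributions.
\end{definition}

The spatial Fourier coefficients of a weak solution are absolutely continuous in time. Thus $u(t)$ and $B(t)$ are defined as distributions for every $t$, and solutions with matching end values can be concatenated. Set
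\[
\mathcal F:=\big(0,\tfrac52\big)^2\cup\big\{\big(\tfrac52,\tfrac52\big)\big\}.
\]

\begin{theorem}[Flexibility]\label{T1}
Let $(\al_1,\al_2)\in\mathcal F$, and let $\gamma\in(0,1]$ satisfy $\gamma<2\al_2$. In particular, $\gamma=1$ is allowed if $\al_2>1/2$. Let $\wt u,\wt B$ be smooth, divergence-free and mean-free on $[0,T]\times\T^3$. For every $\ve_*>0$ there exist $u,B$ with the following properties.
\begin{enumerate}[(i)]
\item Weak solution: $(u,B)$ is a weak solution to \eqref{MHD} on $\R$.
\item Finite magnetic energy: if $\al_1,\al_2<5/2$, then $B\in L^\infty_tL^2_x$.
\item Temporal support: $\supp_t(u,B)\subseteq\supp_t(\wt u,\wt B)\subseteq[0,T]$.
\item Small deviations: $\int_0^T\big(\|u-\wt u\|_2+\|B-\wt B\|_2^\gamma\big)dt\le\ve_*$.
\item Small deviations of magnetic helicity: $\int_0^T|\mh_{B,B}-\mh_{\wt B,\wt B}|^\gamma dt\le\ve_*$.
\end{enumerate}
\end{theorem}

No pair of positive exponents can be added to $\mathcal F$.

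\begin{theorem}[Rigidity]\label{T2}
Let $(\al_1,\al_2)\notin\mathcal F$. If $(u,B)$ is a weak solution on $[0,T]$ with $u(0)\in\HH$ and $B(0)=0$, then $B\equiv0$.
\end{theorem}

\begin{corollary}\label{C}
For $\al_1,\al_2>0$ the following are equivalent.
\begin{enumerate}[(a)]
\item $(\al_1,\al_2)\in\mathcal F$.
\item The conclusion of Theorem \ref{T1} holds for all $(\wt u,\wt B)$.
\item Infinitely many weak solutions with zero data have non-constant magnetic helicity.
\item Some weak solution with zero data has $B\not\equiv0$.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) The answer is not monotone in the strength of the dissipation. A magnetic field can be created at $(5/2,5/2)$. It cannot be created if exactly one exponent is lowered, and it can again if both are lowered. The values of $\nu_1,\nu_2>0$ play no role.

(ii) Theorem \ref{T2} concerns the magnetic field. It does not assert uniqueness of the velocity.

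(iii) In their smaller ranges, \cite{LZZ1,LZZ2} give some conclusions that we do not claim. Their solutions lie in $H^\beta_{t,x}$ for a small $\beta>0$ and in certain mixed Sobolev spaces. They allow $\nu_i=0$, and \cite{LZZ1} has $\gamma=1$ also when $\al_2\le1/2$.
\end{remark}

\subsection{Outline of the proof}
We use the relaxation system
\begin{equation}\label{relax}
\left\{\begin{aligned}
&\partial_tu+L_1u+\P\div(u\otimes u-B\otimes B+R)=0,\\
&\partial_tB+L_2B=\curl(u\times B+E),
\end{aligned}\right.
\end{equation}
where $u,B$ take values in $\HH$, $R$ is a symmetric matrix and $E$ is a vector. Each step of the iteration gains only a factor close to one, so the way we measure $R$ matters. Put
\[
|R|_*:=\operatorname{tr}R-3\lambda_{\min}(R),\qquad\|R\|_*:=\iint|R|_*\,dx\,dt .
\]
The function $|\cdot|_*$ is subadditive, positively homogeneous, and comparable to the norm of the traceless part. Modulo multiples of $\Id$, every $R$ equals $c_1e_1\otimes e_1+c_2e_2\otimes e_2$, with unit vectors $e_i$, $c_i\ge0$ and $c_1+c_2=|R|_*$.

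\begin{theorem}[Main iteration]\label{T3}
There exist $\eta_*\in(0,1)$ and $M_*\ge1$ with the following property. Let $(u,B,R,E)$ solve \eqref{relax} on $I=[t_0,t_1]$, where $|I|\le1$. Assume that one of the following holds.
\begin{enumerate}[(A)]
\item $\al_1<5/2$, $E=0$, $R\in L^1_{t,x}$, $B\in L^\infty(I;\HH)$, and $u\in L^2(I;\HH)$ is smooth on $(t_0,t_1]\times\T^3$.
\item $\al_1=\al_2=5/2$, and $u,B,R,E\in C_c^\infty((t_0,t_1)\times\T^3)$.
\end{enumerate}
Write $\mathcal N=\|R\|_*+M_*\|E\|_{L^1_{t,x}}$. For every $\ve>0$ there is a solution $(u',B',R',E')$ of the same type, with $u'=u$ near $t_0$ and $t_1$ and $B'=B$ near $t_0$, such that
\[
\mathcal N'\le(1-\eta_*)\mathcal N,\qquad\|(u'-u,B'-B)\|^2_{L^2_{t,x}}\le M_*\mathcal N,\qquad\|u'-u\|_{L^1_tL^2_x}+\|B'-B\|_X\le\ve .
\]
Here $X=C_tL^2_x$ in case (A), and $X=L^1_tL^2_x\cap L^2_t\dot H^{-1}_x$ in case (B).
\end{theorem}

Case (B) gives Theorem \ref{T1} at the corner. In the open square, case (A) reduces Theorem \ref{T1} to a control problem for the linear induction equation.

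\subsection{New ingredients of proof}
(i) {\it A dynamo that starts from points.} We solve the induction equation exactly, using chains of spinning balls whose radii grow geometrically from zero. Each ball winds up the field left by the previous one. A ball of radius $r$ costs $O(r^{5-2\al_1}+r^{5-2\al_2})$ in the momentum equation. These costs are summable throughout the open square, whichever exponent is larger.

Rotating spheres were used as a dynamo by Herzenberg \cite{He}, and the alternation of fast stirring with pauses goes back to Backus \cite{Ba}. Non-uniqueness caused by growth from infinitely small scales appears in \cite{JS,ABC,CP,Dai}. To switch the field off, we use a scheme in the spirit of Lebeau and Robbiano \cite{LR}.

(ii) {\it Blocks of small Reynolds number.} To remove the stresses under strong dissipation, we concentrate part of a stress near a lattice and perturb by the first two Picard iterates of the response. The quadratic term cancels a small but fixed fraction of the stress. The argument needs $\sum_{k\ne0}|k|^{2-2\al}=\infty$, that is, $\al\le5/2$. The endpoint is reminiscent of the critical semilinear heat equation \cite{NS,Te}.

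(iii) {\it Two time scales.} On an edge of the square, one field is damped on the time scale $\lambda^{-5}$ at frequency $\lambda$, while the other persists much longer. We estimate the first field from its past and the second from its future. The resulting loss is only logarithmic, which is enough for rigidity.

Section \ref{S2} constructs the perturbations, and Section \ref{S3} proves the main iteration. The dynamo is built in Section \ref{S4}, and the rigidity estimates are in Section \ref{S5}. The main results are proved in Section \ref{S6}.

\section{Velocity and magnetic perturbations}\label{S2}

Fix $I=[t_0,t_1]$ with $|I|\le1$. An \emph{amplitude} is a function $a\in C_c^\infty((t_0,t_1)\times\T^3)$ with finitely many spatial Fourier modes, such that $0\le a\le1$ and $\iint a^2\ge\frac12\iint a$.

\begin{proposition}\label{P2}
Let $\al_1\le5/2$. There exist $\eta\in(0,1)$ and $M\ge1$ with the following property. Let $a$ be an amplitude, $c>0$, $e\in\mathbb S^2\cap\mathbb Q^3$, and $\mathsf m=c\iint a$. The sequences below are smooth and supported in a fixed compact subset of $(t_0,t_1)\times\T^3$, and $w_n,d_n$ take values in $\HH$.
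\begin{enumerate}[(i)]
\item There exist $w_n,R_n$ such that
\begin{gather*}
(\partial_t+L_1)w_n+\P\div(w_n\otimes w_n+R_n-ca\,e\otimes e)=0,\\
\limsup\|R_n\|_*\le(1-\eta)\mathsf m,\qquad\limsup\|w_n\|^2_{L^2_{t,x}}\le M\mathsf m .
\end{gather*}
Moreover, $w_n=w_n^{(o)}+w_n^{(p)}$ with divergence-free summands satisfying
\begin{equation}\label{harmless}
\|w_n^{(o)}\|_{C_tC^4_x}\to0,\qquad\|w_n^{(p)}\|_{L^1_tH^1_x}\exp\|\nabla w_n^{(p)}\|_{L^1_tL^\infty_x}\to0 .
\end{equation}
\item If $\al_1=\al_2=5/2$, there exist $w_n,d_n,R_n,E_n$ such that $(w_n,d_n,R_n,E_n-ca\,e)$ solves \eqref{relax} and
\[
\limsup\|E_n\|_{L^1_{t,x}}\le(1-\eta)\mathsf m,\qquad\limsup\big(\|R_n\|_*+\|(w_n,d_n)\|_{L^2_{t,x}}^2\big)\le M\mathsf m .
\]
Moreover, $w_n,d_n\to0$ in $L^1_tL^2_x\cap L^2_t\dot H^{-1}_x$.
\end{enumerate}
\end{proposition}

The integer $n$ will be a temporal frequency. For each $n$ we choose a large spatial frequency $\sigma\ge n$, and $o(1)$ refers to $\sigma\to\infty$ with $n$ fixed. In this section the constants in $\lesssim$ and $O(\cdot)$ may depend on $a,c,e$, but not on $n,\sigma$. The letter $C$ depends only on $\al_i,\nu_i$.

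\subsection{Building blocks}
Until \S\ref{weak} we assume that $\al:=\al_1\in(1,5/2]$. We regard $I$ as an arc of $\T$ and work on $\T^4$. Put
\[
\K_1F=-(\partial_t+L_1)^{-1}\P\div F,\qquad\K_2F=(\partial_t+L_2)^{-1}\curl F,\qquad s_j=i\omega+\nu_j|k|^{2\al}.
\]
Objects with index $j=2$ are used only when $\al_1=\al_2=5/2$.

Fix a radial $\varphi\in C_c^\infty(\{|\xi|<1\})$ with $\varphi(0)=1$ and nonnegative Fourier transform. Let $m\in(0,1)$ be a small constant, to be fixed below. Since $\al\le5/2$, the series $\sum_{k\ne0}|k|^{2-2\al}$ diverges. By continuity, we can therefore choose $\lambda$ such that
\begin{equation}\label{Sigma}
\Sigma:=\sum_{k\in\sigma\Z^3\setminus\{0\}}\varphi(k/\lambda)^2|k|^{2-2\al}=\frac{mn}c .
\end{equation}
Since $\al>1$, we have $\lambda/\sigma\to\infty$ as $\sigma\to\infty$. Comparing sums with integrals gives $\Sigma\simeq\sigma^{-3}\int_\sigma^\lambda r^{4-2\al}dr$. For large $\sigma$ and smooth $f$ on $\mathbb S^2$, it also gives
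\begin{equation}\label{equi}
\sum_{0<|k|\le2\lambda}|k|^{2-2\al}\le C\Sigma,\qquad
\sum_{k\neq0}\varphi(k/\lambda)^2|k|^{2-2\al}f\Big(\frac k{|k|}\Big)=\Sigma\Big(\fint_{\mathbb S^2}f+o(1)\Big),
\end{equation}
where $k$ runs over $\sigma\Z^3$. In the same way, uniformly for $|k|\ge\sigma$,
\begin{equation}\label{omega}
\sum_{\omega\in n\Z}\frac1{s_j\overline{s_{j'}}}=\frac{2\pi+o(1)}{n(\nu_j+\nu_{j'})|k|^{2\al}} .
\end{equation}

Let $\Gamma=n\Z\times\sigma\Z^3$ and
\[
\varrho(t,x)=\sum_{(\omega,k)\in\Gamma}\Big(1-\frac{|\omega|}{\varpi}\Big)_+\varphi(k/\lambda)e^{i(\omega t+k\cdot x)} .
\]
Then $\varrho\ge0$ and $\fint\varrho=1$. We take $\varpi\in n\mathbb N$ so large that, for $\sigma\le|k|\le\lambda$, \eqref{omega} remains true with the weights $(1-|\omega|/\varpi)_+^2$ inserted. Define
\[
F_1=\tfrac c2(\varrho-1)\,e\otimes e,\quad W_1=\K_1F_1,\qquad G_1=\tfrac c2(\varrho-1)\,e,\quad D_1=\K_2G_1 .
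\]

\begin{lemma}\label{Lsign}
Let $\kappa_1=\frac\pi{84\nu_1}$ and $\kappa_2=\frac{\pi}{15(\nu_1+\nu_2)}$. Then
\[
\fint_{\T^4}W_1\otimes W_1=\kappa_1cm\big(e\otimes e+\tfrac35\Id\big)+o(1),\qquad-\fint_{\T^4}W_1\times D_1=\kappa_2cm\,e+o(1).
\]
\end{lemma}

\begin{proof}
Write $\xi=k/|k|$, $z=\xi\cdot e$ and $e^\perp=e-z\xi$. For $k\ne0$,
\[
\widehat W_1=-\frac{ic\hat\varrho\,|k|}{2s_1}\,ze^\perp,\qquad\widehat D_1=\frac{ic\hat\varrho\,|k|}{2s_2}\,\xi\times e .
\]
On the sphere, $z$ is uniformly distributed in $[-1,1]$. The matrix $\fint z^2e^\perp\otimes e^\perp$ is invariant under rotations about $e$. Its trace is $\fint z^2(1-z^2)=\frac2{15}$, and its $(e,e)$ entry is $\fint z^2(1-z^2)^2=\frac8{105}$. Hence it equals $\frac1{21}e\otimes e+\frac1{35}\Id$. Also,
\[
\fint ze^\perp\times(\xi\times e)=\fint z(1-z^2)\xi=\tfrac2{15}e .
\]
The claims follow from Parseval's identity and \eqref{Sigma}--\eqref{omega}.
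\end{proof}

\subsection{Localization}

\begin{lemma}\label{Lloc}
Let $F$ be smooth and mean-free on $\T^4$, with spectrum in $\Gamma\cap\{|k|\le2\lambda\}$ and $\fint|F|\lesssim1$. Let $\bar F(t)$ be its spatial mean. For $\K=\K_j$ and $b\in\{a,a^2\}$, put $v^{(o)}=\K(b\bar F)$ and $v^{(p)}=\K(b(F-\bar F))$. Then, for large $\sigma$,
\begin{gather}
\fint|\K F|^2\le C\,\frac mc\Big(\fint|F|\Big)^2,\label{loc1}\\
\|v^{(o)}\|_{C_tC^4_x}\lesssim n^{-1},\qquad\|v^{(p)}-b\K F\|_{L^2_{t,x}}\lesssim\sigma^{-1},\label{loc2}\\
\|\nabla v^{(p)}\|_{L^1_tL^\infty_x}\lesssim n,\qquad\|v^{(p)}\|_{L^1_tH^1_x}+\|v^{(p)}\|_{L^2_t\dot H_x^{-1}}=o(1).\label{loc3}
\end{gather}
\end{lemma}

\begin{proof}
The symbol $\mathsf k$ of $\K$ satisfies $|\mathsf k|\le C|k|/|s_j|$, and $|\widehat F|\le\fint|F|$. So \eqref{loc1} follows from \eqref{Sigma}--\eqref{omega}.

The function $\bar F$ is mean-free and $2\pi/n$-periodic, so $\bar F=h'$ with $h$ periodic and $|h|\lesssim1/n$. The identity $b\bar F=(\partial_t+L_j)(bh)-h(\partial_t+L_j)b$ gives the bound on $v^{(o)}$. Next, for $|k|\ge\sigma$ and $|k'|\lesssim1$,
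\[
|\mathsf k(\omega+\omega',k+k')-\mathsf k(\omega,k)|\lesssim\frac1{|s_j|}\Big(1+\frac{|k|(|\omega'|+|k|^{2\al-1})}{|k|^{2\al}}\Big)\lesssim\frac{1+|\omega'|}\sigma\,\frac{|k|}{|s_j|}.
\]
Expanding $b$ in a Fourier series and arguing as for \eqref{loc1} completes the proof of \eqref{loc2}.

For dyadic $N$, the field $v^{(p)}$ has $O((N/\sigma)^3)$ spatial modes in the shell $N\le|k|<2N$, and none unless $\sigma/4\le N\le3\lambda$. All its coefficients in this shell are bounded by a multiple of
\[
N\int_0^\infty e^{-\nu_jsN^{2\al}}\|F(t-s)\|_{L^1_x}\,ds,
\]
and this function has $L^1_t$ norm $O(N^{1-2\al})$. Therefore
\begin{align*}
\|\nabla v^{(p)}\|_{L^1_tL^\infty_x}&\lesssim\sum_NN^{2-2\al}(N/\sigma)^3\lesssim\Sigma\lesssim n,\\
\|v^{(p)}\|_{L^1_tH^1_x}&\lesssim\sum_NN^{2-2\al}(N/\sigma)^{3/2}\lesssim\Sigma^{1/2}\sigma^{1-\al}.
\end{align*}
Finally, $v^{(p)}$ is bounded in $L^2_{t,x}$ and has only spatial frequencies $|k|\ge\sigma/2$.
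\end{proof}

\subsection{Proof of Proposition \ref{P2} for $\al_1>1$}
Choose $\chi\in C_c^\infty(t_0,t_1)$ equal to one near $\supp_ta$. For each $n$, take $\sigma$ so large that all the $o(1)$ terms above are at most $e^{-n^2}$. If $f$ has the periods of $\varrho$ and $\fint|f|\lesssim1$, then
\begin{equation}\label{avg}
\iint af=\Big(\fint f\Big)\iint a+O(1/n).
\end{equation}

(i) Put
\[
F_2=W_1\otimes W_1-\fint W_1\otimes W_1,\qquad W_2=\K_1F_2,\qquad w_n=\chi\,\K_1(aF_1+a^2F_2).
\]
By \eqref{loc1}, $\fint|W_1|^2\le Ccm$ and $\fint|W_2|^2\le Ccm^3$. Lemma \ref{Lloc} gives \eqref{harmless}, and also $w_n=aW_1+a^2W_2+O(1/n)$ in $L^2_{t,x}$. With \eqref{avg}, this proves the $L^2$ bound on $w_n$.

Since $\chi'a=0$, the field $\chi'\K_1(aF_1+a^2F_2)$ is $O(1/n)$ in $L^2_{t,x}$. The required equation holds with
\[
R_n=ca\,e\otimes e+aF_1+a^2F_2-w_n\otimes w_n-\chi'\mathcal R\K_1(aF_1+a^2F_2).
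\]
By Lemma \ref{Lsign}, up to a multiple of $\Id$ and an error $O(1/n)$ in $L^1_{t,x}$,
\[
R_n=ca\Big(\frac{1+\varrho}2-\kappa_1ma\Big)e\otimes e-a^3(W_1\otimes W_2+W_2\otimes W_1)-a^4W_2\otimes W_2 .
\]
The coefficient of $e\otimes e$ is nonnegative if $\kappa_1m\le1/2$. By \eqref{avg} and $\iint a^2\ge\frac12\iint a$,
\[
\limsup\|R_n\|_*\le\big(1-\tfrac12\kappa_1m+Cm^2\big)\mathsf m .
\]
This proves (i) for small $m$, depending only on $\al_i,\nu_i$.

(ii) Put $G_2=-W_1\times D_1+\fint W_1\times D_1$, $D_2=\K_2G_2$, and
\[
w_n=-\chi\K_1(aF_1),\qquad d_n=\chi\K_2(aG_1+a^2G_2).
\]
As before, $\fint|D_1|^2\le Ccm$ and $\fint|D_2|^2\le Ccm^3$. We absorb the terms containing $\chi'$ by means of $\mathcal R$ and $\curl^{-1}$. Up to $O(1/n)$ in $L^1_{t,x}$, the stresses are then
\begin{align*}
R_n&=-aF_1-w_n\otimes w_n+d_n\otimes d_n,\\
E_n&=ca\,e+aG_1+a^2G_2-w_n\times d_n=ca\Big(\frac{1+\varrho}2-\kappa_2ma\Big)e+a^3W_1\times D_2 .
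\end{align*}
The bounds follow as in (i), and the convergence follows from Lemma \ref{Lloc}.\qed

\subsection{Proof of Proposition \ref{P2} for $\al_1\le1$}\label{weak}
Here we use Mikado flows \cite{DS}, concentrated in space and time as in \cite{CL}. The parameters are chosen to ensure \eqref{harmless}.

Let $\mu=e^{n^3}$ and $\Lambda=\sigma\mu^2/n^2$. Rescaling a bump function around a closed line parallel to $e$, we find $\Psi\in C^\infty(\T^3)$ with
\[
e\cdot\nabla\Psi=0,\qquad\fint(\Delta\Psi)^2=1,\qquad\|\nabla^k\Psi\|_{L^p}\lesssim\mu^{k-1-2/p}\quad(k\le3).
\]
Put $\psi=\Delta\Psi$. Let $g(t)$ be smooth and $2\pi/n$-periodic, with $\fint g^2=1$, $\|g\|_{L^1(\T)}\lesssim\Lambda^{-1}$ and $\|g'\|_{L^1(\T)}\lesssim n\Lambda$. Write $g^2-1=h'$ with $|h|\lesssim1/n$. Define
\[
w_n^{(p)}=\sqrt c\,g\,\P\big(a\,\psi(\sigma x)e\big),\qquad w_n^{(o)}=-h\,\P\div(ca^2e\otimes e).
\]

Let $Q$ be a Fourier multiplier whose symbol is homogeneous of degree $s$ and smooth away from the origin. For fixed smooth mean-free $f$, expansion in Fourier series gives
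\[
Q\big(af(\sigma\cdot)\big)=\sigma^s\big(a\,(Qf)(\sigma\cdot)+o(1)\big)\quad\text{uniformly}.
\]
The same holds with $\partial_ta$ or $\nabla a^2$ in place of $a$. We have $\mathcal R(\psi e)=\nabla\Psi\otimes e+e\otimes\nabla\Psi$ and $2\al_1-1\le1$. For large $\sigma$ we thus obtain
\begin{gather*}
\|\mathcal R\partial_tw_n^{(p)}\|_{L^1_{t,x}}\lesssim\frac{n\Lambda}{\sigma\mu^2}=\frac1n,\qquad\|\nabla w_n^{(p)}\|_{L^1_tL^\infty_x}\lesssim\frac{\sigma\mu^2}\Lambda=n^2,\\
\|\mathcal RL_1w_n^{(p)}\|_{L^1_{t,x}}\lesssim\|w_n^{(p)}\|_{L^1_tH^1_x}\lesssim\frac{\sigma\mu}\Lambda=\frac{n^2}\mu .
\end{gather*}
This gives \eqref{harmless}. Moreover, $w_n\otimes w_n=cg^2a^2\psi^2(\sigma x)\,e\otimes e+O(1/n)$ in $L^1_{t,x}$, and
\[
\mathcal R\P\div\big(a^2(\psi^2(\sigma x)-1)\,e\otimes e\big)=\mathcal R\P\big((\psi^2(\sigma x)-1)(e\cdot\nabla a^2)e\big)=o(1).
\]
The contribution of $(g^2-1)ca^2e\otimes e$ is cancelled by $(\partial_t+L_1)w_n^{(o)}$ up to $O(1/n)$. So we may take $R_n=c(a-a^2)e\otimes e+O(1/n)$ in $L^1_{t,x}$. Then (i) holds with $\eta=1/2$ and $M=1$.\qed

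\section{Reynolds and magnetic stresses}\label{S3}

\subsection{Stability of the induction equation}
For a smooth divergence-free velocity $u$, the induction equation is well posed in $\HH$, and
\begin{equation}\label{energy}
\|B(t)\|_2\le\|B(s)\|_2\exp\int_s^t\|\nabla u\|_{L^\infty} .
\end{equation}
The $H^s$ energy estimate gains $\al_2>0$ derivatives in $L^2_t$, so solutions become smooth immediately. In case (A), $B$ is therefore smooth on $(t_0,t_1]$.

\begin{lemma}\label{Lstab}
Let $u,B$ be as in case (A), and let $w_n$ be as in Proposition \ref{P2}(i). Fix $t'>t_0$ to the left of the supports of the $w_n$. Let $B_n$ solve the induction equation with velocity $u+w_n$, with $B_n=B$ on $[t_0,t']$. Then $\|B_n-B\|_{C_tL^2_x}\to0$.
\end{lemma}

\begin{proof}
Define $B_n^{(o)}$ in the same way, with velocity $u+w_n^{(o)}$. On $[t',t_1]$, energy estimates show that $B_n^{(o)}$ is bounded in $H^3\subset C^1$ and converges to $B$ in $C_tL^2_x$. The difference $B_n-B_n^{(o)}$ solves the induction equation with velocity $u+w_n$ and source $\curl(w_n^{(p)}\times B_n^{(o)})$. The $L^1_tL^2_x$ norm of this source is $O(\|w_n^{(p)}\|_{L^1_tH^1_x})$. We conclude by \eqref{energy} and \eqref{harmless}.
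\end{proof}

\subsection{Proof of the main iteration in Theorem \ref{T3}}
Let $M_*=4M/\eta$ and $\eta_*=\eta/2$. We may assume $\mathcal N>0$. Approximate $R$ and $E$ in $L^1$ by step functions. Then approximate the indicators of boxes by amplitudes, and unit vectors by rational ones. For any $\delta>0$ this gives finite decompositions
\[
R=\sum_ic_ia_i\,e_i\otimes e_i+R^\flat,\qquad E=\sum_jc_ja_j\,e_j+E^\flat,
\]
with $\|R^\flat\|_*+M_*\|E^\flat\|_{L^1}\le\delta$ and $\sum_i\mathsf m_i+M_*\sum_j\mathsf m_j\le\mathcal N+\delta$. In case (A) there are no magnetic terms. We treat the terms one after another, always writing $(u,B)$ for the current fields.

For a term of $R$, we add the field $w_n$ of Proposition \ref{P2}(i) to $u$ and replace the term by $R_n$. In case (A) we also replace $B$ by the field $B_n$ of Lemma \ref{Lstab}, so that $E$ remains zero. For a term of $E$, we add the pair $(w_n,d_n)$ of Proposition \ref{P2}(ii), replace the term by $E_n$, and add $R_n$ to the Reynolds stress.

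The only further errors are products of $w_n,d_n$ with $u,B$ and, in case (A), the difference $B_n\otimes B_n-B\otimes B$. They tend to zero in $L^1_{t,x}$, because $u,B$ are smooth on the supports of $w_n,d_n$, and by Lemma \ref{Lstab}. Likewise, each new perturbation is asymptotically orthogonal in $L^2_{t,x}$ to the earlier ones. Taking $n$ large at each step, we obtain the bound by $\ve$, together with
\begin{gather*}
\mathcal N'\le(1-\eta)\sum_i\mathsf m_i+\big(M_*(1-\eta)+M\big)\sum_j\mathsf m_j+2\delta\le\big(1-\tfrac34\eta\big)(\mathcal N+\delta)+2\delta,\\
\|(u'-u,B'-B)\|^2_{L^2_{t,x}}\le M(\mathcal N+\delta)+\delta .
\end{gather*}
It remains to take $\delta$ small.\qed

\subsection{Reduction to the induction equation}
We call $(U,B)$ a \emph{kinematic pair} on $I=[t_0,t_1]$ if the following conditions hold:
\begin{itemize}
\item $U\in L^2(I;\HH)$ is smooth on $(t_0,t_1]\times\T^3$;
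\item $(\partial_t+L_1)U=\div G$ for some symmetric $G\in L^1_{t,x}$, and $U(t_0)=U(t_1)=0$;
\item $B\in L^\infty(I;\HH)$ solves the induction equation with velocity $U$.
\end{itemize}
The \emph{cost} of $U$ is $\mathcal C(U)=\|U\|^2_{L^2_{t,x}}+\inf_G\|G\|_{L^1_{t,x}}$.

\begin{proposition}\label{P3}
Let $\al_1<5/2$, $|I|\le1$ and $\ve>0$. For every kinematic pair $(U,B)$ on $I$, there is a weak solution $(u',B')$ to \eqref{MHD} on $I$ with $u'(t_0)=u'(t_1)=0$, $B'(t_0)=B(t_0)$, and
\[
\|u'-U\|_{L^1_tL^2_x}+\sup_{I}\|B'-B\|_2\le\ve,\qquad\|u'\|^2_{L^2_{t,x}}\le C\big(\mathcal C(U)+\|B\|^2_{L^2_{t,x}}\big).
\]
\end{proposition}

\begin{proof}
Start from $R=-G-U\otimes U+B\otimes B$ and $E=0$. Apply Theorem \ref{T3}(A) repeatedly, with tolerances $2^{-q}\ve$, $q\ge1$. The traceless parts of the stresses and the $L^2_{t,x}$ increments decay geometrically, so the limit is a weak solution. Each Fourier coefficient converges in $W^{1,1}(I)$, so the end values pass to the limit.
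\end{proof}

\section{Dynamo flows}\label{S4}

In this section $\bar\al:=\max(\al_1,\al_2)<5/2$. We write $\al=\al_2$, $L=L_2$, $S(t)=e^{-tL}$ and
\[
\|v\|_{(\ell)}=\|v\|_{\dot H^{-1}}+\ell\|v\|_2 .
\]
Our aim is the following quantitative controllability result. The initial field may be zero.

\begin{proposition}\label{P4}
For every $\vartheta\in(0,1)$ there is $C_\vartheta$ with the following property. Let $B_0,B_1\in\HH$ and $\ell,q\in(0,1]$. Put $T=\ell^{2\al}$ and $y=\|B_1-B_0\|_{\dot H^{-1}}+\ell\|B_0\|_2$. Then there is a kinematic pair $(U,B)$ on $[0,T]$, with $B(0)=B_0$ and $U=0$ near $T$, such that
\begin{gather*}
\|B(T)-S(T)B_1\|_{(\ell)}\le\vartheta y,\qquad\sup_t\|B(t)\|_2\le C_\vartheta\,q^{-5/2}\ell^{-1}y,\\
\|U\|_{L^1_tL^\infty_x}\le C_\vartheta\,q\ell,\qquad\mathcal C(U)\le C_\vartheta\,\ell^{-3}q^{5-2\bar\al}.
\end{gather*}
\end{proposition}

\subsection{One rotor}
Let $\BB$ be the unit ball of $\R^3$, $e_3=(0,0,1)$ and $x_h=(x_1,x_2,0)$. Fix a nonzero radial $f\in C_c^\infty(\BB)$, and put
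\[
V=f\,e_3\times x,\qquad U_0=\Delta V=\div(\nabla V+\nabla V^\top)=\omega\,e_3\times x,\qquad\zeta=-\omega\,x_h .
\]
Here $\omega=f''+4f'/|x|$ is radial, compactly supported and not zero. The flow $\Phi_s$ of $U_0$ rotates $x$ about $e_3$ by the angle $s\omega(x)$. Let $\Phi_s^*\psi=(D\Phi_s)^\top\psi\circ\Phi_s$ be the pull-back of $\psi$ as a one-form. By Cartan's formula,
\begin{equation}\label{cartan}
\Phi_s^*\psi-\psi=\nabla\pi_s+Q_s\psi,\qquad Q_s\psi=\int_0^s\Phi_{s'}^*(\curl\psi\times U_0)\,ds',\qquad\pi_s\in C_c^\infty(\BB).
\end{equation}

\begin{lemma}\label{Lrotor}
For $\Omega\ge1$, smooth $\psi$ and divergence-free $b\in L^2(\BB)$,
\[
\big|\la b,Q_\Omega\psi\ra-\Omega\la b,\zeta\ra\,e_3\cdot\curl\psi(0)\big|\le C\|b\|_{L^2(\BB)}\big(\|\nabla\psi\|_{L^\infty(\BB)}+\Omega\|\nabla^2\psi\|_{L^\infty(\BB)}\big).
\]
\end{lemma}

\begin{proof}
We have $\la b,Q_\Omega\psi\ra=\la b,\Phi_\Omega^*\psi-\psi\ra$ and $|D\Phi_\Omega|\le C\Omega$. So the second-order Taylor remainder of $\psi$ contributes to the last term, and we may assume that $\psi$ is affine. For the constant vector $J=\curl\psi$,
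\[
J\times U_0=J_3\zeta+\omega\,(J\cdot x_h)e_3 .
\]
The one-form $\zeta=-\frac12\omega\,d|x_h|^2$ is invariant under $\Phi_s$, and it gives the main term. The pull-back of the second summand is $\omega\,(J\cdot\Phi_s(x)_h)e_3$. Since $\Phi_s(x)_h$ rotates with angular velocity $\omega$, the integral of this field in $s$ is bounded by $2|J|$.
\end{proof}

\subsection{A layer of rotors}
Let $\sigma\in\mathbb N$ and $r\le1/(4\sigma)$. Let $z_j\in\T^3$ be points at mutual distance at least $1/\sigma$, and let $O_j\in SO(3)$. Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. A \emph{layer} of radius $r$ and duration $\tau=\delta r^{2\al}$ is the velocity
\[
U(t,x)=\frac{\Omega r}{\tau}\chi\Big(\frac t\tau\Big)\sum_jO_jU_0\Big(\frac{O_j^{-1}(x-z_j)}r\Big).
\]
Let $P$ be the solution operator of the induction equation for this velocity over $[0,\tau]$. For $b\in\HH$ and $c=(c_j)\in\ell^2$, define
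\[
(\Lambda b)_j=\Big\la b,\ r^{-3/2}O_j\zeta\Big(\frac{O_j^{-1}(\cdot-z_j)}{r}\Big)\Big\ra,\qquad\mathcal Dc=\curl\sum_jc_j\,O_je_3\,\delta_{z_j},
\]
where $\delta_z$ is the Dirac mass. Clearly $\|\Lambda b\|_{\ell^2}\le C\|b\|_2$.

\begin{lemma}\label{Llayer}
For every $\Omega\ge1$ there is $\delta\in(0,1)$ such that, for all $\ell\ge r$ and $i\in\{0,1\}$,
\begin{align}
\|S(\ell^{2\al})\mathcal Dc\|_{\dot H^{-i}}&\le C\Theta\|c\|_{\ell^2},\label{lay1}\\
\big\|S(\ell^{2\al})\big(P-S(\tau)-\Omega r^{5/2}\mathcal D\Lambda\big)b\big\|_{\dot H^{-i}}&\le C\Big(1+\frac{\Omega r}\ell\Big)r^{5/2}\Theta\|b\|_2 .\label{lay2}
\end{align}
Here $\Theta=\ell^{i-1}(\sigma+\ell^{-1})^{3/2}$, and $C$ does not depend on $\Omega$.
\end{lemma}

\begin{proof}
Take a smooth mean-free $\psi_0$ with $\|\psi_0\|_{\dot H^i}=1$, and put $\psi(t)=S(\ell^{2\al}+\tau-t)\psi_0$ for $t\in[0,\tau]$. Apply Sobolev's inequality on the disjoint balls of radius $\min(\ell,1/(4\sigma))$ about the $z_j$. This gives
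\begin{equation}\label{sample}
\Big(\sum_j\sup_{|x-z_j|\le r}|\nabla^k\psi|^2\Big)^{1/2}\le C\ell^{1-k}\Theta\qquad(1\le k\le6),
\end{equation}
and the same bound holds for $\ell^{2\al}L\psi$. Estimate \eqref{lay1} follows by duality.

Let $X_t$ be the flow of $U$ from time $t$ to time $\tau$. By \eqref{cartan}, $X_t^*\psi=\psi+Q^t\psi$ modulo a gradient, where $Q^t$ is a sum of rescaled copies of $Q_s$ for some $s\in[0,\Omega]$. By \eqref{sample} and $r\le\ell$,
\[
\|\nabla^kQ^t\psi\|_2\le C(\Omega)r^{5/2-k}\Theta\quad(0\le k\le5),\qquad\|Q^tL\psi\|_2\le C(\Omega)r^{5/2-2\al}\Theta .
\]
Let $B$ be the solution with $B(0)=b$. By \eqref{energy}, $\|B(t)\|_2\le C(\Omega)\|b\|_2$. When $B$ is paired with $X_t^*\psi(t)$, the transport terms cancel, and we find
\[
\Big|\frac d{dt}\la B,X_t^*\psi(t)\ra\Big|=|\la B,Q^tL\psi-LQ^t\psi\ra|\le C(\Omega)r^{5/2-2\al}\Theta\|b\|_2 .
\]
Integrate over $[0,\tau]$ and use $\psi(\tau)-\psi(0)=\int_0^\tau L\psi\,dt$. We get
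\[
\big|\la(P-S(\tau))b,\psi(\tau)\ra-\la b,Q^0\psi(\tau)\ra\big|\le C(\Omega)\,\delta\,r^{5/2}\Theta\|b\|_2 .
\]
Choose $\delta$ with $C(\Omega)\delta\le1$. Apply Lemma \ref{Lrotor}, rescaled, on each ball, and sum using \eqref{sample}. This gives \eqref{lay2}.
\end{proof}

\subsection{Chains of rotors: proof of Proposition \ref{P4}}
\emph{Step 1. The velocity.} Let $Z=\curl e^{-L}\zeta$, computed on $\R^3$. Since $\curl\zeta=-\nabla\omega\times x_h\not\equiv0$, we have $Z\not\equiv0$. Fix $x_*\in\R^3$, $O_*\in SO(3)$ and $\kappa>0$ such that
\[
\kappa\,O_*e_3\cdot Z(x_*)=4 .
\]
A dyadic decomposition of the symbol $\xi e^{-\nu_2|\xi|^{2\al}}$ shows that $|Z(x)|\le C(1+|x|)^{-4}$.

Let $\rho>0$ be small, depending only on $\vartheta$. Constants $C$ below do not depend on $\rho$. Put $\Omega=\kappa\rho^{-5/2}$, take $\delta$ from Lemma \ref{Llayer}, and set
\[
\sigma=\Big\lceil\frac1{\rho\ell}\Big\rceil,\qquad r_n=\frac{q\rho^n}\sigma,\qquad\tau_n=\delta r_n^{2\al},\qquad t_n=\sum_{k>n}\big(\tau_k+r_{k-1}^{2\al}\big).
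\]
Thus $\Omega r_{n+1}^{5/2}=\kappa r_n^{5/2}$ and $t_1+\tau_1\le\rho^{2\al}T$. For $j\in(\Z/\sigma\Z)^3$ let $z_{1,j}=2\pi j/\sigma$. The rotations $O_{1,j}$ are chosen in Step 3. For $n\ge1$ put
\[
z_{n+1,j}=z_{n,j}+r_nO_{n,j}x_*,\qquad O_{n+1,j}=O_{n,j}O_* .
\]
Each $z_{n,j}$ lies within $C\rho/\sigma$ of $z_{1,j}$. On $[t_n,t_n+\tau_n]$, $n\ge1$, let $U$ be the layer with radius $r_n$, centers $z_{n,j}$ and rotations $O_{n,j}$. At all other times let $U=0$. Denote the operators of layer $n$ by $P_n,\Lambda_n,\mathcal D_n$.

Layer $n$ has $L^1_tL^\infty_x$ norm at most $C\Omega r_n$. It is the divergence of a sum of rescaled copies of $\nabla V+\nabla V^\top$. By scaling, its cost is at most
\[
C(\rho)\,\sigma^3\big(r_n^{5-2\al_1}+r_n^{5-2\al_2}\big).
\]
Summing in $n$ proves the two bounds on $U$. It also shows that $(\partial_t+L_1)U=\div G$ on $\R\times\T^3$ with $G\in L^1$, so that $U(0)=0$.

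\emph{Step 2. The magnetic field.} We look for the values $b_n=B(t_n)$, $n\ge1$, as a bounded sequence in $\HH$ that satisfies
\begin{equation}\label{duh}
b_n=S(t_n)B_0+\sum_{k>n}S(t_n-t_k-\tau_k)\big(P_k-S(\tau_k)\big)b_k .
\end{equation}
Put $\Psi_n=r_n^{5/2}S(r_n^{2\al})\mathcal D_{n+1}$, and apply Lemma \ref{Llayer} with $i=0$ and $r_n$ in place of $\ell$. It shows that $\|\Psi_n\|\le C$. The operator in \eqref{duh} with $k=n+1$ equals $\kappa\Psi_n\Lambda_{n+1}$, up to an error of norm $C(1+\Omega\rho)\rho^{5/2}\le C\rho$. For $k\ge n+2$ the operator has norm at most $C\Omega\rho^{5(k-n)/2}\le C\rho^{5(k-n-1)/2}$. So \eqref{duh} takes the form
\begin{equation}\label{duh2}
b_n=S(t_n)B_0+\kappa\Psi_n\Lambda_{n+1}b_{n+1}+(\mathcal Eb)_n,\qquad\|\mathcal E\|_{\ell^\infty(\HH)\to\ell^\infty(\HH)}\le C\rho .
\end{equation}
The $(j,j')$ entry of the matrix $\mathsf M_n=\kappa\Lambda_n\Psi_n$ is
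\[
\kappa\sum_{p\in2\pi\Z^3}O_{n+1,j'}e_3\cdot O_{n,j}Z\Big(\frac{O_{n,j}^{-1}(z_{n+1,j'}-z_{n,j}+p)}{r_n}\Big).
\]
The term with $j=j'$ and $p=0$ equals $4$. By Schur's test, the other terms form a matrix of norm at most $C(\sigma r_n)^4\le C\rho^4$. Hence $\|\mathsf M_n^{-1}\|\le1/2$.

Given $c_1\in\ell^2$ and $g\in\ell^\infty(\HH)$, define
\[
c_{n+1}=\mathsf M_n^{-1}(c_n-\Lambda_ng_n),\qquad b_n=g_n+\kappa\Psi_nc_{n+1}.
\]
Then $\Lambda_nb_n=c_n$, and so $b_n=g_n+\kappa\Psi_n\Lambda_{n+1}b_{n+1}$. The linear map $(c_1,g)\mapsto b\in\ell^\infty(\HH)$ has norm at most $C$. Now insert $g_n=S(t_n)B_0+(\mathcal Eb)_n$. For small $\rho$, the contraction principle gives, for every $c_1$, a solution of \eqref{duh2} with
\begin{equation}\label{bn}
\Lambda_1b_1=c_1,\qquad\sup_n\|b_n\|_2\le C\big(\|c_1\|_{\ell^2}+\|B_0\|_2\big).
\end{equation}

By \eqref{duh}, $b_n=S(r_n^{2\al})P_{n+1}b_{n+1}$. So the $b_n$ are the values of a single solution $B$ of the induction equation on $(0,T]$, and $\sup_t\|B\|_2\le C(\rho)\sup_n\|b_n\|_2$. Duhamel's formula gives
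\[
\|(P_k-S(\tau_k))b_k\|_{\dot H^{-1}}\le\int_{t_k}^{t_k+\tau_k}\|U\times B\|_2\,dt\le C(\rho)r_k\|b_k\|_2 .
\]
Hence $b_n\to B_0$ in $\dot H^{-1}$. Thus $(U,B)$ is a kinematic pair with $B(0)=B_0$.

\emph{Step 3. The final state.} Let $A=\curl^{-1}(B_1-B_0)$, and let $A_\sigma$ be its projection onto the modes $|k|<\sigma/2$. Choose $O_{1,j}$ and $c_1=(c_{1,j})$ such that
\[
\kappa r_0^{5/2}c_{1,j}\,O_{1,j}e_3=(2\pi/\sigma)^3A_\sigma(z_{1,j}).
\]
Then $\kappa r_0^{5/2}\mathcal D_1c_1=\curl A'$, where $A'=A_\sigma\sum_{k\in\sigma\Z^3}e^{ik\cdot x}$. By the discrete Parseval identity and \eqref{bn},
\begin{equation}\label{bn2}
r_0^{5/2}\sigma^{3/2}\sup_n\|b_n\|_2\le C\big(\|A\|_2+r_0\|B_0\|_2\big)\le Cy .
\end{equation}
Since $r_0=q/\sigma$, this proves the bound on $\sup_t\|B\|_2$.

Finally,
\[
B(T)=S(T)B_0+\sum_{k\ge1}S(T_k)\big(P_k-S(\tau_k)\big)b_k,\qquad T_k=T-t_k-\tau_k\in[T/2,T].
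\]
Apply Lemma \ref{Llayer} with $i=0,1$ at the scales $T_k^{1/(2\al)}\simeq\ell$, and use \eqref{bn2}. In the norm $\|\cdot\|_{(\ell)}$, the term $k=1$ differs from $S(T_1)\curl A'$ by at most $C\rho y$. The terms with $k\ge2$ add up to at most $C\rho y$.

The distribution $A'-A$ consists of $A_\sigma-A$ and of the frequency translates of $A_\sigma$ by $\sigma\Z^3\setminus\{0\}$. All its frequencies satisfy $|k|\ge\sigma/2\ge1/(2\rho\ell)$. The rapid decay of the symbol of $S(T_1)$ therefore gives $\|S(T_1)\curl(A'-A)\|_{(\ell)}\le C\rho\|A\|_2$. Also, $\|(S(T_1)-S(T))\curl A\|_{(\ell)}\le C\rho^{2\al}\|A\|_2$. Altogether,
\[
\|B(T)-S(T)B_1\|_{(\ell)}\le C(\rho+\rho^{2\al})y\le\vartheta y
\]
for small $\rho$.\qed

\section{Rigidity estimates}\label{S5}

Let $(u,B)$ be a weak solution on $[0,T]$ with $u(0)\in\HH$ and $B(0)=0$. In this section constants may depend on this solution.

\subsection{Dyadic inequalities}
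Let $u_j=\Delta_ju$ and $B_j=\Delta_jB$, $j\ge0$, be smooth Littlewood--Paley pieces with spectrum in $2^{j-1}\le|k|\le2^{j+1}$. Put
\[
\theta_j=2^{5j},\quad x_j=\theta_j^{-1/2}\|u_j\|_2,\quad y_j=\theta_j^{-1/2}\|B_j\|_2,\quad\Y=\sup_jy_j,\quad f=\|u\|_2^2+\|B\|_2^2 .
\]
Then $f\in L^1(0,T)$ and $\sum_j\theta_j(x_j^2+y_j^2)\simeq f$. The functions $x_j,y_j$ are absolutely continuous. Bernstein's inequality from $L^1$ to $L^2$ gives, for some $c>0$,
\begin{equation}\label{d1}
\dot x_j+c2^{2\al_1j}x_j\lesssim f,\qquad|\dot x_j|\lesssim f+2^{2\al_1j}x_j,\qquad\dot y_j+c2^{2\al_2j}y_j\lesssim\|u\|_2\|B\|_2 .
\end{equation}
In particular, $x_j$ and $y_j$ are bounded uniformly in $j$ and $t$. We also have
\begin{equation}\label{d2}
\dot y_j+c2^{2\al_2j}y_j\lesssim\Pi_j,\qquad|\dot y_j|\lesssim\Pi_j+2^{2\al_2j}y_j,
\end{equation}
where
\[
\Pi_j=\bar y_j\sum_{k\le j+3}\theta_kx_k+\sum_{k>j+3}\theta_kx_k\sum_{|l-k|\le2}y_l,\qquad\bar y_j=\sum_{l\le j+6}2^{4(l-j)}y_l .
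\]
To see this, pair $\Delta_j\curl(u_k\times B)$ with $B_j$. For $k<j-3$, use $\la u_k\cdot\nabla B_j,B_j\ra=0$, the standard commutator estimate, and $\|\nabla u_k\|_{L^\infty}\lesssim\theta_kx_k$. For $|k-j|\le3$, use $\|B_l\|_{L^\infty}\lesssim2^{4l}y_l$. For $k>j+3$, use Bernstein's inequality from $L^1$ to $L^2$.

\subsection{A lemma on two time scales}

\begin{lemma}\label{Ltwo}
Let $I=[t_0,t_1]$, $J\ge1$ and $\tau_j=2^J/\theta_j$. Let $p_j\ge0$ be absolutely continuous on $I$, with $\dot p_j+c\theta_jp_j\le g$ for some $g\ge0$. Extend $p_j$ and $g$ by zero, and put
\[
G=\int g,\qquad P^2=\sum_j\theta_j\int p_j^2,\qquad p_*=\sup_jp_j(t_0),\qquad\kappa_j(s)=\int_{s-\tau_j}^s\theta_jp_j .
\]
\begin{enumerate}[(i)]
\item For every interval $W\subseteq I$ and every $J'\ge1$,
\[
\sum_{j:\ \theta_j|W|\le2^{J'}}\int_W\theta_jp_j\lesssim\sqrt{J'}P+J'G .
\]
\item $K:=\sup_s\sum_j\kappa_j(s)\lesssim JG+\min\{Jp_*,\ \sqrt JP+2^{-J}p_*\}$.
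\item Let $h,Z_j\ge0$ be functions on $\R$. If $q_j(t)\lesssim\int_t^{t+\tau_j}(h+Z_j/\tau_j)\,ds$ for $t\in I$ and $j\ge N$, then
\[
\sum_{j\ge N}\int_I\theta_jp_jq_j\lesssim K\|h\|_{L^1}+2^{-J/2}(P^2+KG)^{1/2}\Big(\sum_j\theta_j\int Z_j^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Integration of the differential inequality gives, for $t\in I$ and $t'>t$,
\begin{equation}\label{int}
c\int_t^{t'}\theta_jp_j\le p_j(t)+\int_t^{t'}g .
\end{equation}

(i) Let $P_j^2=\theta_j\int p_j^2$. If $\theta_j|W|\le1$, then $\int_W\theta_jp_j\le(\theta_j|W|)^{1/2}P_j$, and these terms add up to $O(P)$. Otherwise, the initial part of $W$ of length $1/\theta_j$ contains a time $t$ with $p_j(t)\le P_j$. Use the Cauchy--Schwarz inequality before $t$ and \eqref{int} after $t$. This gives $\int_W\theta_jp_j\lesssim P_j+G$. There are $O(J')$ such indices, and (i) follows.

(ii) For every $d>0$,
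\[
\sum_j\int_{(d-\tau_j)_+}^d\theta_je^{-c\theta_jt}dt\lesssim\sum_j\min(1,\theta_jd)\,e^{-c(\theta_jd-2^J)_+}\lesssim J .
\]
Together with Duhamel's inequality
\begin{equation}\label{duhp}
p_j(t)\le p_*e^{-c\theta_j(t-t_0)}+\int_{t_0}^te^{-c\theta_j(t-t')}g(t')\,dt',
\end{equation}
this gives $K\lesssim J(G+p_*)$.

For the other bound let $d=s-t_0>0$. The indices with $\theta_jd\le2^{J+1}$ are covered by (i), with $W=[t_0,s]\cap I$. For the remaining indices $\tau_j<d/2$. There the first term of \eqref{duhp} contributes at most a multiple of $p_*\sum e^{-c\theta_jd/2}\lesssim2^{-J}p_*$, and the second contributes $O(JG)$ as before.

(iii) By Fubini's theorem, the left side is at most a multiple of $\sum_j\int\kappa_j(h+Z_j/\tau_j)\,ds$. By \eqref{int},
\[
\frac1{\tau_j}\int\kappa_j^2\le2\int\theta_jp_j(t)\int_t^{t+\tau_j}\theta_jp_j(t')\,dt'\,dt\lesssim P_j^2+\int g\kappa_j .
\]
Hence $\sum_j\tau_j^{-1}\int\kappa_j^2\lesssim P^2+KG$. We conclude by the Cauchy--Schwarz inequality and $\tau_j^{-1}=2^{-J}\theta_j$.
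\end{proof}

\subsection{Growth on intervals of small mass}

\begin{proposition}\label{P5}
Assume that $\underline\al:=\min(\al_1,\al_2)<5/2\le\max(\al_1,\al_2)$. There exist $\ve\in(0,1)$ and $C_0,J_0\ge1$ with the following property. If $J\ge J_0$, and $I=[t_0,t_1]\subseteq[0,T]$ satisfies $|I|\le1$ and $\mu:=\int_If\le\ve/J$, then
\[
\sup_I\Y\le C_0\big(\Y(t_0)+2^{-J/2}\big).
\]
\end{proposition}

\begin{proof}
Let $\tau_j=2^J/\theta_j$. Let $N$ be the least integer such that
\begin{equation}\label{N}
\tau_j\le\min\big(|I|,\,2^{-2\underline\al j}\big)\qquad\text{for all }j\ge N .
\end{equation}
It exists because $\underline\al<5/2$. By minimality, $\theta_N|I|\le2^{CJ}$. Below, to \emph{reflect} a function on $I$ means to extend it evenly about $t_1$ to $[t_0,2t_1-t_0]$, and by zero elsewhere.

\smallskip
\emph{Case 1: $\al_1\ge5/2>\al_2$.} Let $w_n=2^{3n}$ for $n\le0$ and $w_n=2^{-8n}$ for $n\ge0$. Introduce the envelopes
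\[
Y_j=\sum_lw_{l-j}\,y_l,\qquad Z_j=\sum_l2^{-3|l-j|}y_l .
\]
Summing geometric series gives
\[
y_j\le Y_j\le Z_j\lesssim\Y,\qquad\sum_j\theta_jZ_j^2\lesssim f,\qquad\sum_lw_{l-j}\bar y_l\lesssim Y_j .
\]
The last bound implies $\sum_lw_{l-j}\bar y_{\max(k,l)}\lesssim Y_{\max(k,j)}$. Since $\Pi_l\lesssim\sum_k\theta_kx_k\bar y_{\max(k,l)}$, we deduce from \eqref{d2} that
\begin{equation}\label{dY}
|\dot Y_j|\lesssim Y_j\sum_{k\le j}\theta_kx_k+\sum_{k>j}\theta_kx_kY_k+2^{2\al_2j}Z_j .
\end{equation}
The upper bound for $\dot Y_j$ holds without the last term.

Apply Lemma \ref{Ltwo} with $p_j=x_j$ and $g=Cf$. Here $G,P^2\lesssim\mu$ and $p_*\lesssim1$, so $K\lesssim\sqrt\ve+2^{-J}$. By part (i),
\begin{equation}\label{strain}
\int_I\sum_{k<N}\theta_kx_k\lesssim1,\qquad\int_W\sum_{k\le j}\theta_kx_k\lesssim1\quad\text{for intervals $W\subseteq I$ with $|W|\le\tau_j$}.
\end{equation}
Let $h=\sum_{k\ge N}\theta_kx_kY_k$. Since $h\lesssim f$, it is integrable. Reflect all the functions in \eqref{dY}, and also $h$. Let $j\ge N$ and $t\in I$. Apply Gr\"onwall's inequality to \eqref{dY} backward from a time $t'\in[t,t+\tau_j]$, and average over $t'$. By \eqref{N} and \eqref{strain},
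\begin{equation}\label{future}
Y_j(t)\lesssim\int_t^{t+\tau_j}\big(h+Z_j/\tau_j\big)\,ds .
\end{equation}
Lemma \ref{Ltwo}(iii) now yields
\[
\|h\|_{L^1}\lesssim(\sqrt\ve+2^{-J})\|h\|_{L^1}+2^{-J/2}.
\]
So $\|h\|_{L^1}\lesssim2^{-J/2}$ if $\ve$ is small and $J_0$ is large. By \eqref{future} and the Cauchy--Schwarz inequality, $Y_j\lesssim2^{-J/2}$ on $I$ for all $j\ge N$. For $j<N$,
\[
\dot Y_j\lesssim\Big(\max_{k<N}Y_k\Big)\sum_{k<N}\theta_kx_k+h .
\]
The claim follows from Gr\"onwall's inequality and \eqref{strain}.

\smallskip
\emph{Case 2: $\al_2\ge5/2>\al_1$.} Put $\Y_I=\sup_I\Y<\infty$ and
\[
\bar x_j=\sum_{k\le j+3}2^{5(k-j)}x_k,\qquad X_j=\sum_{|k-j|\le2}x_k,\qquad g=C\sum_j\theta_jX_jy_j .
\]
Then $g+\sum_j\theta_j(\bar x_j^2+X_j^2)\lesssim f$. For suitable $C$, \eqref{d2} gives
\[
\dot y_j+c\theta_jy_j\le g+C\Y_I\theta_j\bar x_j .
\]
Let $z_j$ solve $\dot z_j+c\theta_jz_j=C\Y_I\theta_j\bar x_j$ with $z_j(t_0)=0$. Multiplying by $z_j$ and integrating, we find
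\begin{equation}\label{z}
\sum_j\Big(\sup_Iz_j^2+\theta_j\int_Iz_j^2\Big)\lesssim\mu\Y_I^2 .
\end{equation}
Lemma \ref{Ltwo} applies to $p_j=(y_j-z_j)_+\le y_j$, with $p_*=\Y(t_0)\lesssim1$ and $G,P^2\lesssim\mu$. It gives $K\lesssim J(G+p_*)$, so $KG\lesssim1$. By \eqref{duhp} and \eqref{z}, $\Y_I\le p_*+G+C\sqrt\mu\,\Y_I$. For small $\ve$, therefore,
\begin{equation}\label{YI}
\Y_I\le2(p_*+G).
\end{equation}

It remains to estimate $G\lesssim\sum_j\int_I\theta_jX_j(p_j+z_j)$. By \eqref{z}, the terms containing $z_j$ contribute $O(\mu\Y_I)$. By \eqref{duhp}, $\theta_j\int p_j^2\lesssim\min(1,\theta_j|I|)(p_*+G)^2$. Since $\theta_N|I|\le2^{CJ}$, it follows that
\[
\sum_{j<N}\int_I\theta_jX_jp_j\lesssim\sqrt{J\mu}\,(p_*+G).
\]
For $j\ge N$, reflect $X_j$ and $f$. The second inequality in \eqref{d1}, together with \eqref{N}, gives $X_j(t)\lesssim\int_t^{t+\tau_j}(f+X_j/\tau_j)\,ds$ on $I$. By Lemma \ref{Ltwo}(iii),
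\[
\sum_{j\ge N}\int_I\theta_jX_jp_j\lesssim J\mu\,(p_*+G)+2^{-J/2}.
\]
Altogether, $G\lesssim\sqrt\ve\,(p_*+G)+2^{-J/2}$. For small $\ve$, the claim follows from \eqref{YI}.
\end{proof}

\section{Proof of main theorems}\label{S6}

\subsection{Proof of Theorem \ref{T1}}
Consider the open set of $t\in(0,T)$ where $(\wt u,\wt B)(t)\ne0$. Up to a set of arbitrarily small measure, it is a finite union of disjoint compact intervals of length at most one. So it suffices to treat one such interval $I$. We must construct a weak solution supported in $I$ that satisfies (ii), and for which the integrals over $I$ in (iv) and (v) are arbitrarily small.

\medskip
\noindent{\bf The corner.} Take $\chi\in C_c^\infty(I^\circ;[0,1])$ equal to one on all of $I$ except a set of small measure. The pair $(\chi\wt u,\chi\wt B)$ solves \eqref{relax} with smooth stresses, obtained from $\mathcal R$ and $\curl^{-1}$. Iterate Theorem \ref{T3}(B) with tolerances $2^{-q}\ve$, $q\ge1$.

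The limit is a weak solution supported in $I$. Its $L^2_{t,x}$ norm is bounded independently of $\ve$, and
\[
\|u-\chi\wt u\|_{L^1_tL^2_x}+\|B-\chi\wt B\|_{L^1_tL^2_x\cap L^2_t\dot H^{-1}_x}\le\ve .
\]
Together with \eqref{hel} and H\"older's inequality, this gives (iv) and (v).

\medskip
\noindent{\bf The open square.} We use the notation of Section \ref{S4} and two consequences of Proposition \ref{P4}.

\begin{lemma}[Steering]\label{Lsteer}
Let $B_0,B_1\in\HH$ and $\ve>0$. There exist $T'\le\ve$ and a kinematic pair $(U,B)$ on $[0,T']$, with $B(0)=B_0$ and $U=0$ near $T'$, such that
\[
\|B(T')-B_1\|_2+\int_0^{T'}\big(\|U\|_2+\|B\|_2^\gamma+|\mh_{B,B}|^\gamma\big)dt\le\ve .
\]
\end{lemma}

\begin{proof}
Constants here may depend on $B_0,B_1$. Apply Proposition \ref{P4} with $q=1$, and continue with $U=0$. On $[0,\ell^{2\al}]$ we have $\|B\|_2\le C_\vartheta/\ell$ and
\[
\|B\|_{\dot H^{-1}}\le\|B_0\|_2+\|U\times B\|_{L^1_tL^2_x}\le C_\vartheta .
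\]
By \eqref{hel}, this interval contributes at most $C_\vartheta(\ell+\ell^{2\al-\gamma})$ to the integral. For $t\ge\ell^{2\al}$, the smoothing property of $S$ gives
\[
\|B(t)-S(t)B_1\|_{\dot H^{-1}}\le C\vartheta,\qquad\|B(t)-S(t)B_1\|_2\le C\vartheta\,t^{-1/(2\al)} .
\]
Since $\gamma<2\al$, the function $t^{-\gamma/(2\al)}$ is integrable at zero. Choose first $T'$, then $\vartheta$, and then $\ell$ small.
\end{proof}

\begin{lemma}[Extinction]\label{Lkill}
For $T',\ve\in(0,1]$ there is $\ve'>0$ with the following property. If $B_0\in\HH$ and $\|B_0\|_2\le\ve'$, then there is a weak solution on $[0,T']$ that joins $(0,B_0)$ to $(0,0)$ and satisfies $\|u\|_{L^1_tL^2_x}+\sup_t\|B\|_2\le\ve$.
\end{lemma}

\begin{proof}
Divide $[0,T')$ into consecutive intervals $I_k$, $k\ge1$, of lengths $\ell_k^{2\al}=T'/(k(k+1))$. Let $q_k=q_0k^{-N}$, where $N\ge2$ is so large that $\sum_k\ell_k^{-3}q_k^{5-2\bar\al}<\infty$.

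Suppose the solution has reached the state $(0,B^k)$ at the left end of $I_k$, and put $y_k=\|B^k\|_{(\ell_k)}$. If $y_k=0$, continue by zero. Otherwise apply Proposition \ref{P4} on $I_k$ with target $0$ and parameters $\vartheta=1/4$, $\ell_k$, $q_k$. Then apply Proposition \ref{P3} with tolerance $y_k/8$. This gives $y_{k+1}\le y_k/2$, so $y_k\le2^{2-k}\ve'$. On $I_k$ we have
\begin{gather*}
\sup\|B\|_2\le Cq_k^{-5/2}\ell_k^{-1}2^{-k}\ve',\qquad\|u\|_{L^1_tL^2_x}\le C(q_k+2^{-k}\ve'),\\
\|u\|^2_{L^2_{t,x}}\le C\big(\ell_k^{-3}q_k^{5-2\bar\al}+\sup\|B\|_2^2\big).
\end{gather*}
All three bounds are summable in $k$, because $q_k^{-1}$ and $\ell_k^{-1}$ grow polynomially. So the concatenation is a weak solution on $[0,T']$ with final value zero. Choose first $q_0$ and then $\ve'$ small.
\end{proof}

Divide $I$ into $n$ intervals $[s_j,s_{j+1}]$ of length $d=|I|/n\le1/4$. We construct the solution on these intervals in turn, starting from $B(s_0)=0$ and keeping $u(s_j)=0$ and $B(s_j)\in\HH$.

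Consider any interval but the last. First use Lemma \ref{Lsteer} with $\ve=d^2$ to steer $B(s_j)$ to within $d^2$ of $\wt B(s_j)$. On the rest of the interval, solve the induction equation with velocity $\chi(t)\wt u$. Here $0\le\chi\le1$ is smooth, vanishes near both ends of this remaining part, and equals one outside a set of measure $d^2$.

On that part, the energy estimate gives $\frac d{dt}\|B-\wt B\|_2\le C(\|B-\wt B\|_2+1)$, where $C$ depends only on $\wt u,\wt B$. Hence $\|B-\wt B\|_2\le Cd$ there. We have obtained a kinematic pair $(U,B)$ on $[s_j,s_{j+1}]$ with
\[
\int_{s_j}^{s_{j+1}}\big(\|U-\wt u\|_2+\|B-\wt B\|_2^\gamma+|\mh_{B,B}-\mh_{\wt B,\wt B}|^\gamma\big)dt\le Cd^{1+\gamma}.
\]
Proposition \ref{P3}, with a small enough tolerance, turns it into a weak solution that satisfies the same bound with $2C$.

On the last interval, take $\ve'$ from Lemma \ref{Lkill} with $T'=d/2$ and $\ve=d$. Use Lemma \ref{Lsteer} with target $0$ and precision $\min(d^2,\ve'/2)$, followed by Proposition \ref{P3}. This reaches a state $(0,B_0)$ with $\|B_0\|_2\le\ve'$. Then apply Lemma \ref{Lkill}, and continue by zero. This interval contributes at most $Cd$.

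The concatenation vanishes at both ends of $I$, so it extends by zero to a weak solution on $\R$. It satisfies (ii), and the integrals over $I$ in (iv) and (v) are at most $Cd^\gamma$. Taking $n$ large completes the proof.\qed

\subsection{Proof of Theorem \ref{T2}}
We use the notation of Section \ref{S5}. The following three cases cover the complement of $\mathcal F$.

Suppose that $\al_1>5/2$. By \eqref{d1}, $\int_0^T\theta_kx_k\lesssim2^{(5-2\al_1)k}$, so $\sum_k\theta_kx_k\in L^1(0,T)$. By \eqref{d2}, $\Y(t)\lesssim\int_0^t\Y\sum_k\theta_kx_k$. Gr\"onwall's inequality gives $\Y\equiv0$.

Suppose that $\al_2>5/2$. Let $I$ be an interval at whose left end $B$ vanishes. The last inequality in \eqref{d1} gives
\[
\|B\|^2_{L^2(I;\HH)}\lesssim\sum_j2^{(5-2\al_2)j}\,\|u\|^2_{L^2(I;\HH)}\|B\|^2_{L^2(I;\HH)} .
\]
So $B=0$ on $I$ if $\|u\|_{L^2(I;\HH)}$ is small. Finitely many such intervals cover $[0,T]$.

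In the remaining case, one exponent equals $5/2$ and the other is smaller. Let $\ve,C_0$ be as in Proposition \ref{P5}, and fix $\delta>0$ with $\delta\log_2(2C_0)<\ve/2$. Let $I$ be an interval with $|I|\le1$ and $\int_If\le\delta$, at whose left end $B$ vanishes. For $J\ge J_0$, divide $I$ into at most $1+\delta J/\ve$ intervals on each of which $\int f\le\ve/J$. Iterating Proposition \ref{P5} gives
\[
\sup_I\Y\le(2C_0)^{1+\delta J/\ve}\,2^{-J/2}\longrightarrow0\qquad\text{as }J\to\infty .
\]
Thus $B=0$ on $I$. Again, finitely many such intervals cover $[0,T]$.\qed

\subsection{Proof of Corollary \ref{C}}
Theorem \ref{T1} shows that (a) implies (b), and Theorem \ref{T2} shows that (d) implies (a). Clearly (c) implies (d).

Assume (b). For $n\ge1$, apply it on $[0,1]$ with $\ve_*=1/4$, $\wt u=0$ and $\wt B=n(\sin x_3,\cos x_3,0)$. Since $\curl\wt B=\wt B$, this field has helicity $(2\pi)^3n^2$. The resulting solution vanishes for $t\le0$ and for $t\ge1$. Its helicity is within $1$ of $(2\pi)^3n^2$ on a subset of $[0,1]$ of measure at least $3/4$. So these solutions are pairwise distinct, and their helicities are not constant on $(0,\infty)$. This proves (c).\qed

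\end{document}
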